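\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\RK}{\mathfrak{R}_K}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title[Sums of singular series in number fields]{Sums of singular series in algebraic number fields: the sharp error term and convex regions}
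\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg, Rodgers and Roditty-Gershon found the leading term of smoothed sums of $\Sing(\eta)-1$, where $\Sing$ is the twin prime singular series of a number field of degree $n$. We identify the constant term and prove that, for their class of test functions, the remaining error at scale $H$ is $O(H^{-1/2})$. This is best possible in every number field.

We also settle their question about test functions coming from arbitrary convex regions. The asymptotic formula holds for all such regions when $n\le 2$. When $n\ge3$ it fails for the cube, but holds for almost every rotation of any given region. Finally we show, unconditionally, that their conjecture on the variance of primes in short intervals is false for the sup norm in every field of degree at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation: the integers}
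The conjecture of Goldston and Montgomery \cite{GoMo} on the variance of primes in short intervals is usually justified by averaging the Hardy--Littlewood conjecture over shifts. The arithmetic input is an estimate for the singular series of prime pairs \cite{FrGo,MoSo}:
\begin{equation}\label{integers}
\sum_{h\ne0}(\Sing(h)-1)\Big(1-\frac{|h|}{H}\Big)_+=-\log H+2-\gamma-\log2\pi+O(H^{-1/2+\epsilon}).
\end{equation}
For this particular weight Vaughan \cite{Va} reduced the error to slightly below $H^{-1/2}$, and to $O(H^{-7/12+\epsilon})$ on the Riemann hypothesis. Goldston and Suriajaya \cite{GoSu} showed that it is $\Omega_\pm(H^{-3/4})$. Our subject is the counterpart of \eqref{integers} in a number field.

\subsection{Background and motivation: algebraic number fields}
Let $K$ have degree $n$, discriminant $d_K$ and different $\fD$, and let $\RK$ be the residue of $\zeta_K(s)$ at $s=1$. Fix an integral basis $\alpha_1,\dots,\alpha_n$, with coordinate map $m:K\to\Q^n$. Gross and Smith \cite{GrSm} conjectured that pairs of prime elements with difference $\eta\neq0$ are governed by
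$$
\Sing(\eta)=\prod_{\p\ni\eta}\Big(1-\frac1{N\p}\Big)^{-1}\prod_{\p\not\ni\eta}\Big(1-\frac1{(N\p-1)^2}\Big).
$$
For a continuous, compactly supported $w:\R^n\to\R$ we study
$$
S_w(H):=\sum_{0\ne\eta\in\OK}(\Sing(\eta)-1)\,w\Big(\frac{m(\eta)}H\Big).
$$
We write $e(t)=e^{2\pi it}$ and $\hat w(\xi)=\int w(x)e(-x\cdot\xi)\,dx$.

\begin{dfn}
For $\kappa>0$, such a function $w$ is \emph{$\kappa$-nice} if
$$\|w\|_\kappa:=\sup_\xi\,(1+|\xi|)^{n+\kappa}|\hat w(\xi)|<\infty.$$
The \emph{nice} functions of \cite{KRR} are those with $\kappa=1$.
\end{dfn}

Work of Tsai and Zaharescu \cite{TsZa} gives $S_w(H)=o(H^n)$. The strongest earlier result that we know of for general $K$ is the main theorem of \cite{KRR}, stated here with the error term given by its proof.

\begin{thm}[Kuperberg--Rodgers--Roditty-Gershon]\label{thm:KRR}
For nice $w$,
$$S_w(H)=-w(0)\RK\log(H^n)+O(1).$$
\end{thm}

Two questions are raised in \cite{KRR} about this theorem. The first is to find a constant term, so that the error becomes $o(1)$. The second is whether, as the authors suspect, the asymptotic formula persists for $w=\one_\U*\one_\U$ with $\U$ an arbitrary convex region.

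The second question comes from primes in short intervals. Let $\one_{\mathcal P}$ be the indicator function of the prime elements of $\OK$, let $\|\cdot\|$ be a norm on $\R^n$, and put
$$
c(\alpha):=\one_{\mathcal P}(\alpha)-\frac{\one_{|N\alpha|>1}}{\RK\log|N\alpha|},\qquad
\widetilde\pi_K(x;H):=\sum_{\|m(\alpha)-x\|\le H}c(\alpha).
$$
Let $V_K(X;H)$ be the mean of $\widetilde\pi_K(x;H)^2$ over $\|x\|\le X$. Let $E_K(X;H)$ be the mean, over the same $x$, of the number of prime elements $\omega$ with $\|m(\omega)-x\|\le H$. One has $E_K(X;H)\asymp H^n/\log X$ for $H\le X$ \cite[Prop.~1]{KRR}.

\begin{conj}[Kuperberg--Rodgers--Roditty-Gershon]\label{conj:KRR}
For every $K$, $m$ and $\|\cdot\|$, and for $H=X^\delta$ with $0<\delta<1$,
$$V_K(X;H)\sim(1-\delta)E_K(X;H).$$
\end{conj}

\subsection{Main results}
We use the following notation for frequencies.
\begin{itemize}
\item Let $\alpha_1^*,\dots,\alpha_n^*$ be the dual basis for the trace form. We identify a frequency $\xi\in\R^n$ with $\sum\xi_i\alpha_i^*\in K_\R:=K\otimes\R$. Then $m(\eta)\cdot\xi=\mathrm{Tr}(\eta\xi)$, and $\Q^n$ and $\Z^n$ become $K$ and $\fD^{-1}$.
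\item Put $F(\xi):=|d_K\,N(\xi)|$.
\item For $\xi\in\Q^n$ let $\q_\xi:=\{\eta\in\OK:\eta\xi\in\fD^{-1}\}$ be its denominator. Put $\nu(\xi):=\mu(\q_\xi)^2/\phi(\q_\xi)^2$, where $\mu$ and $\phi$ are the M\"obius and totient functions on ideals.
\end{itemize}
Our main term is
$$
M_w(H):=-w(0)\RK\log(H^n)+w(0)+\RK\int_{\R^n}\hat w(\xi)\log F(\xi)\,d\xi .
$$

\begin{thm}\label{thm:main}
Let $K$ be any number field, and let $\kappa=1$ or $0<\kappa<n$. For $\kappa$-nice $w$ and $H\ge1$,
$$S_w(H)=M_w(H)+O\big(\|w\|_\kappa H^{-\kappa/2}\big).$$
In particular the error is $O(H^{-1/2})$ for every nice $w$. The implied constant depends only on $K$, $m$, $\kappa$ and a ball containing the support of $w$.
\end{thm}

For $K=\Q$ and $w(x)=(1-|x|)_+$ the integral equals $1-\gamma-\log2\pi$, in agreement with \eqref{integers}. The error term cannot be improved in any field.

\begin{thm}\label{thm:sharp}
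For every $K$, $m$ and $\kappa>0$ there is a $\kappa$-nice $w$ with
$$\limsup_{H\to\infty}H^{\kappa/2}|S_w(H)-M_w(H)|>0.$$
\end{thm}

Now let $\U\subset\R^n$ be a convex body (compact, with nonempty interior), and put $w_\U:=\one_\U*\one_{-\U}$. This function is nice when $n=1$, so let $n\ge2$. For $\xi\neq0$ let $h(\xi)=\max_{x\in\U}x\cdot\xi$, and let $a(\xi)$ be the $(n-1)$-dimensional volume of the face on which the maximum is attained. We say that $\U$ has a \emph{rational facet} if $a(\xi)>0$ for some nonzero $\xi\in\Q^n$. Define
\begin{align*}
b(\xi,H)&:=\frac{a(-\xi)e(Hh(-\xi))-a(\xi)e(-Hh(\xi))}{2\pi i|\xi|},\\
P_\U(H)&:=\sum_{\xi\in\Q^n\setminus\Z^n}\nu(\xi)\,|b(\xi,H)|^2 .
\end{align*}

\begin{thm}\label{thm:convex}
Let $n\ge2$, let $\U$ be any convex body, and let $w=w_\U$. The series $P_\U(H)$ converges uniformly, so that it is bounded and almost periodic, and as $H\to\infty$,
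$$S_w(H)=M_w(H)+H^{n-2}\big(P_\U(H)+o(1)\big).$$
\end{thm}

\begin{cor}\label{cor:convex}
Let $w=w_\U$.
\begin{enumerate}
\item If $n\le2$, then $S_w(H)=-w(0)\RK\log(H^n)+O(1)$ for every convex body.
\item If $n\ge3$, then $S_w(H)\ll H^{n-2}$, and $\limsup H^{2-n}S_w(H)>0$ if and only if $\U$ has a rational facet.
\item If $n\ge3$ and $\U=[-1,1]^n$, then $S_w(H)\ge cH^{n-2}(\log H)^{-2n}$ for some $c>0$ and all large $H$.
\end{enumerate}
\end{cor}

Thus the suspicion of \cite{KRR} is correct exactly when $n\le2$. In higher degree it is correct after a generic rotation.

\begin{thm}\label{thm:rotation}
Let $n\ge2$ and let $\U$ be any convex body. For almost every $\tau\in SO(n)$, the function $w=w_{\tau\U}$ satisfies
$$S_w(H)=M_w(H)+O_\tau\big(H^{-1/(9n(n+1))}\big).$$
\end{thm}

If $\U=-\U$ then $w_\U=\one_\U*\one_\U$. For other $\U$, Theorems \ref{thm:convex} and \ref{thm:rotation} and part (1) of the corollary hold also for $\one_\U*\one_\U$, with $b^2$ in place of $|b|^2$. The proofs are unchanged, since every bound in them uses only $|\hat w|$.

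The term $P_\U$ is visible in the primes themselves.

\begin{thm}\label{thm:variance}
Let $n\ge3$, let $\|\cdot\|$ have unit ball $\U$, and let $H=X^\delta$ with $0<\delta<1$. Then
$$V_K(X;H)\ge\big(P_\U(H)-o(1)\big)\frac{H^{2n-2}}{(\RK\log X^n)^2}.$$
If $\U$ has a rational facet, as it does for the sup norm, then $\limsup V_K/E_K=\infty$, and Conjecture \ref{conj:KRR} is false for this norm.
\end{thm}

We do not decide Conjecture \ref{conj:KRR} for $n\le2$ or for positively curved unit balls. Nor do we claim that the exponent in Theorem \ref{thm:rotation} is optimal.

Following \cite{KRR}, we begin with Poisson summation over each ideal. There the nonzero frequencies are bounded in absolute value, at a total cost of $O(1)$. We instead write a frequency as a fraction $\alpha/\beta$ and apply Poisson summation again, in the denominator. For nice $w$ and ideals of norm about $D^n$, the first summation leaves an error $D/H$ and the second an error of roughly $1/D$. These meet at $D=H^{1/2}$.

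The effect of rational facets is familiar for lattice points in randomly translated regions, a subject going back to Kendall \cite{Ke}; see Kim and Torquato \cite{KiTo}. The maximal function used for Theorem \ref{thm:rotation} is of the kind studied by Randol \cite{Ra} and Svensson \cite{Sv} for smooth bodies, and in \cite{BCIPT} for planar ones.

\section{Some preliminary estimates}

Ideals are nonzero, and are integral unless called fractional. Implied constants may always depend on $K$ and $m$.

\subsection{The singular series as a divisor sum}
Put $\theta_\p=(N\p-1)^{-2}$, and define $g\ge0$ and $\lambda$ by
$$
g(\fd):=\mu(\fd)^2N\fd\prod_{\p\mid\fd}\theta_\p\prod_{\p\nmid\fd}(1-\theta_\p),\qquad
\sum_\fe\frac{\lambda(\fe)}{N\fe^s}:=\prod_\p\big(1-\theta_\p(1-N\p^{-s})^2\big).
$$
The Dirichlet series converges absolutely for $\Re s>-1/2$, and each Euler factor is $1+O(s^2)$ at $s=0$. Hence
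\begin{equation}\label{lambda}
\sum_\fe|\lambda(\fe)|N\fe^{\sigma}<\infty\quad(\sigma<\tfrac12),\qquad\sum_\fe\lambda(\fe)=1,\qquad\sum_\fe\lambda(\fe)\log N\fe=0 .
\end{equation}

\begin{lem}\label{lem:g}
For $\eta\ne0$ and all ideals $\q$ and $\fd$,
$$
\Sing(\eta)=\sum_{\fa\ni\eta}g(\fa),\qquad
\sum_{\fa:\,\q\mid\fa}\frac{g(\fa)}{N\fa}=\frac{\mu(\q)^2}{\phi(\q)^2},\qquad
g(\fd)=\sum_{\fe\mid\fd}\lambda(\fe)\frac{N\fe}{N\fd}.
$$
Moreover there is a constant $c_0$ such that, for all $y>0$, both $\sum_{N\fa\le y}1/N\fa$ and $\sum_{N\fd\le y}g(\fd)$ equal $\RK\log y+c_0+O(y^{-1/(3n)})$.
\end{lem}

\begin{proof}
The factor of $\Sing(\eta)$ at $\p$ is $1-\theta_\p+\theta_\p N\p\,\one_{\eta\in\p}$, which gives the first identity. The second follows from $(1-\theta_\p)+\theta_\p=1$. The third follows from
$$(1-\theta_\p+\theta_\p N\p\,z)(1-z/N\p)=1-\theta_\p(1-z)^2.$$
The formula for $\sum1/N\fa$ is trivial for $y<1$. For $y\ge1$ it follows by partial summation from Weber's estimate $\#\{\fa:N\fa\le y\}=\RK y+O(y^{1-1/n})$. The third identity and \eqref{lambda} then give the formula for $\sum g(\fd)$.
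\end{proof}

In particular $\sum_{N\fd>y}g(\fd)N\fd^{-\sigma}\ll_\sigma y^{-\sigma}$ for $\sigma>0$ and $y\ge1$.

Fix a smooth $v\ge0$ supported in $[1,2]$ with $\int v(t)\,dt/t=1$, and put $W(t)=\int_t^\infty v(u)\,du/u$. Thus $W=1$ on $[0,1]$, and $\int_0^Yv(x/Q)\,dQ/Q=W(x/Y)$. Averaging Lemma \ref{lem:g} against $v$, we find a constant $c_1$ such that for all $y>0$,
\begin{equation}\label{L}
\begin{aligned}
L(y):=\sum_\fa\frac{W(N\fa/y)}{N\fa}&=\RK\log y+c_1+O(y^{-1/(3n)}),\\
\sum_\fd g(\fd)W(N\fd/y)&=\RK\log y+c_1+O(y^{-1/(3n)}).
\end{aligned}
\end{equation}
For $0<\sigma<1$ the function $F^{-\sigma}$ is locally integrable, as one sees in Minkowski coordinates. By homogeneity,
\begin{equation}\label{Fint}
\int_{|\xi|\le R}F(\xi)^{-\sigma}\,d\xi\ll_\sigma R^{n(1-\sigma)}.
\end{equation}

\subsection{Lattices of ideal elements}
The next lemma is standard; compare \cite[\S2.2]{KRR}.

\begin{lem}\label{lem:lattice}
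View a fractional ideal $\ff$ as a lattice in $\R^n$, using either of our two bases. Its nonzero vectors have length $\gg N\ff^{1/n}$, and $O(r^n/N\ff)$ of them have length at most $r$. It has a basis of vectors of length $\asymp N\ff^{1/n}$. The nonzero vectors of its dual lattice have length $\gg N\ff^{-1/n}$.
\end{lem}

\begin{proof}
For $0\neq x\in\ff$ we have $|x|^n\gg|Nx|\ge N\ff$, and the count follows by packing balls. The covolume is $\asymp N\ff$, so Minkowski's second theorem gives the basis. A nonzero dual vector has a nonzero integer product with some vector of this basis.
\end{proof}

In frequency space $\ff$ has covolume $|d_K|N\ff$. The dual lattice of $m(\fd)$ is
$$\fd^*:=\fd^{-1}\fD^{-1}=\{\xi\in\Q^n:\q_\xi\mid\fd\}.$$
Poisson summation gives
\begin{equation}\label{poisson}
\sum_{0\ne\eta\in\fd}w\Big(\frac{m(\eta)}H\Big)=\frac{H^n\hat w(0)}{N\fd}-w(0)+\Psi(\fd),\qquad
\Psi(\fd):=\frac{H^n}{N\fd}\sum_{0\ne\xi\in\fd^*}\hat w(H\xi),
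\end{equation}
whenever the last sum converges absolutely. This is so for $\kappa$-nice $w$, and then $\Psi(\OK)\ll\|w\|_\kappa H^{-\kappa}$.

\subsection{Averaging over ideals}
The key estimate evaluates $\Psi(\fd)$ on average. For $Q>0$ define
\begin{align*}
I(Q)&:=\int_{\R^n}\hat w(\xi)\sum_\fa\frac1{N\fa}\,v\Big(\frac{H^nN\fa}{QF(\xi)}\Big)\,d\xi,\\
\Delta_\fe(Q)&:=\sum_{\fd:\,\fe\mid\fd}\frac{N\fe}{N\fd}\,v\Big(\frac{N\fd}Q\Big)\Psi(\fd)-I(Q).
\end{align*}

\begin{lem}\label{lem:key}
Let $\kappa>0$, and let $w$ be $\kappa$-nice and supported in a fixed ball. Uniformly in $\fe$, $Q$ and $H$,
$$\Delta_\fe(Q)\ll\|w\|_\kappa\min\Big(\frac Q{H^n},\frac{N\fe}Q\Big)^{\kappa/n}.$$
\end{lem}

\begin{proof}
Assume $\|w\|_\kappa=1$, and write $D=Q^{1/n}$ and $E=N\fe^{1/n}$. We have $\hat w=\hat w*\hat\chi$ for a fixed smooth cutoff $\chi$. Hence each derivative of $\hat w$ is also $O((1+|\xi|)^{-n-\kappa})$.

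By Dirichlet's unit theorem, $\OK^\times$ is discrete and cocompact in $K_\R^\times/\R_{>0}$. So there is a smooth, compactly supported $\psi\ge0$ on this quotient with $\sum_{u\in\OK^\times}\psi(uy)=1$ for all $y$. Let $\fc$ run over fixed representatives of the ideal classes. Each multiple $\fd$ of $\fe$ equals $\beta\fc^{-1}$ for a unique $\fc$ and a nonzero $\beta\in\fc\fe$, unique up to units, and then $\fd^*=\beta^{-1}\fc\fD^{-1}$. The sum over $\fd$ in $\Delta_\fe(Q)$ is therefore
$$
\sum_\fc\ \sum_{0\ne\alpha\in\fc\fD^{-1}}N\fe\sum_{\beta\in\fc\fe}f_\alpha(\beta),\qquad
f_\alpha(y):=H^n\psi(y)\frac{N\fc^2}{|Ny|^2}\,v\Big(\frac{|Ny|}{QN\fc}\Big)\hat w\Big(\frac{H\alpha}y\Big).
$$

The function $z\mapsto f_\alpha(Dz)$ is supported in a fixed compact subset of $K_\R^\times$. On this set $|\alpha/z|\asymp|\alpha|$, and each derivative of $z\mapsto\alpha/z$ is $O(|\alpha|)$. With $t_\alpha:=1+H|\alpha|/D$, the derivatives of order $j$ thus satisfy
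\begin{equation}\label{derivatives}
\partial^jf_\alpha\ll_jH^nQ^{-2}t_\alpha^{-n-\kappa}(t_\alpha/D)^j .
\end{equation}
Fix an integer $A>n+\kappa$. We claim that
\begin{equation}\label{second}
N\fe\sum_{\beta\in\fc\fe}f_\alpha(\beta)-\frac1{|d_K|N\fc}\int f_\alpha\ll\frac{H^n}Q\,t_\alpha^{-n-\kappa}\min\big(1,(t_\alpha E/D)^A\big).
\end{equation}
The first bound holds because only $O(Q/N\fe)$ values of $\beta$ contribute. For the second, apply Poisson summation in $\beta$. By \eqref{derivatives} we have $\hat f_\alpha(x)\ll H^nQ^{-1}t_\alpha^{-n-\kappa}(t_\alpha/(D|x|))^A$, and by Lemma \ref{lem:lattice} the dual lattice is $\gg1/E$ separated. This proves \eqref{second}.

We always have $t_\alpha\gg H/D$, and there are $O(t^nQ/H^n)$ values of $\alpha$ with $t\le t_\alpha<2t$. So the errors \eqref{second} add up to
$$
\ll\sum_{t=2^j\gg H/D}t^{-\kappa}\min\big(1,(tE/D)^A\big)\ll\min(D/H,E/D)^\kappa .
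$$

It remains to add up the integrals. Substitute $\xi=H\alpha/y$, which preserves the Haar measure $dy/|Ny|$ of $K_\R^\times$. The ideal $\fa=\alpha\fD\fc^{-1}$ satisfies $|Ny|/N\fc=H^nN\fa/F(\xi)$, and we obtain
$$
\frac1{|d_K|N\fc}\int f_\alpha=\frac1{N\fa}\int\psi(\alpha/\xi)\,v\Big(\frac{H^nN\fa}{QF(\xi)}\Big)\hat w(\xi)\,d\xi .
$$
Every ideal $\fa$ arises from exactly one $\fc$ and one orbit of $\alpha$ under the units. Summing over the orbit removes $\psi$, and the total is $I(Q)$. The rearrangement is justified because $\hat w$ is integrable and the sum inside $I(Q)$ is bounded.
\end{proof}

\section{Sums of singular series: a proof of Theorem \ref{thm:main}}

Write $\Err_w(H):=S_w(H)-M_w(H)$, and assume $\|w\|_\kappa=1$.

\medskip
\emph{Step 1: an exact formula.} Put
$$B(Q):=\sum_\fd g(\fd)v(N\fd/Q)\Psi(\fd).$$
By Lemma \ref{lem:g} and \eqref{lambda},
\begin{equation}\label{Delta}
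B(Q)-I(Q)=\sum_\fe\lambda(\fe)\Delta_\fe(Q).
\end{equation}
Multiply \eqref{poisson} by $g(\fd)W(N\fd/Y)$ and sum over $\fd$. For fixed $H$ and $Y\to\infty$, Lemma \ref{lem:g} and \eqref{L} give
$$
\sum_{\eta\ne0}\Sing(\eta)w\Big(\frac{m(\eta)}H\Big)=H^n\hat w(0)-w(0)(\RK\log Y+c_1)+\int_0^YB(Q)\frac{dQ}Q+o(1).
$$
On the other hand, by \eqref{L}, \eqref{Fint} and $\int\hat w=w(0)$,
\begin{align*}
\int_0^YI(Q)\frac{dQ}Q&=\int\hat w(\xi)L\Big(\frac{YF(\xi)}{H^n}\Big)d\xi\\
&=w(0)(\RK\log Y+c_1)+\RK\int\hat w(\xi)\log\frac{F(\xi)}{H^n}\,d\xi+o(1).
\end{align*}
On writing $B=I+(B-I)$, the terms $\RK\log Y+c_1$ cancel. Subtracting the case $\fd=\OK$ of \eqref{poisson}, we arrive at
\begin{equation}\label{exact}
\Err_w(H)=-\Psi(\OK)+\int_0^\infty\big(B(Q)-I(Q)\big)\frac{dQ}Q .
\end{equation}

\medskip
\emph{Step 2: the case $\kappa<n$.} By Lemma \ref{lem:key},
\begin{equation}\label{integrated}
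\int_0^\infty|\Delta_\fe(Q)|\frac{dQ}Q\ll N\fe^{\kappa/(2n)}H^{-\kappa/2}.
\end{equation}
Since $\kappa/(2n)<1/2$, the theorem follows from \eqref{lambda}, \eqref{Delta} and \eqref{exact}.

\medskip
\emph{Step 3: the case $K=\Q$, $\kappa=1$.} Here we gain a little by averaging over $\fe$. If $\lambda(\fe)\ne0$ then $\fe=(k\ell^2)$ with $k\ell$ squarefree, and $\lambda(\fe)\ll k^{-7/4}\phi(\ell)^{-2}$. Fix $k$ and a dyadic range $Z\le\ell<2Z$. Put $E=kZ^2$, and let $\langle\cdot\rangle$ denote the root mean square over integers $\ell$ in this range. By Cauchy--Schwarz, these $\fe$ contribute to \eqref{exact}
\begin{equation}\label{block}
\ll k^{-7/4}Z^{-1}\int_0^\infty\langle\Delta_\fe(Q)\rangle\frac{dQ}Q .
\end{equation}

The left side of \eqref{second} is now $\Delta_{\fe,\alpha}:=\sum_{j\ne0}\hat f_\alpha(j/(k\ell^2))$. For fixed $j$ the points $j/(k\ell^2)$ are $\gg1/(EZ)$ apart. So for $f$ supported in $[-2Q,2Q]$, the large sieve inequality gives $\sum_\ell|\hat f(j/(k\ell^2))|^2\ll(Q+EZ)\int|f|^2$. Apply this to $f_\alpha$ and $f_\alpha''$, use \eqref{derivatives}, and sum over $j$. Together with \eqref{second}, this yields
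$$
\langle\Delta_{\fe,\alpha}\rangle\ll\frac HQ\,t_\alpha^{-2}\min\Big(1,\Big(\frac1Z+\frac EQ\Big)^{1/2}\frac{t_\alpha E}Q\Big).
$$
Use $\min(1,x)\le x^{1/2}$ and sum over $\alpha$. Writing $Q=s\sqrt{EH}$ and including the bound of Lemma \ref{lem:key}, we get
$$
\langle\Delta_\fe(Q)\rangle\ll(E/H)^{1/2}\min\Big(s,\ \frac1s,\ \Big(\frac1Z+\frac{\sqrt{E/H}}s\Big)^{1/4}\Big).
$$
Bound the minimum by the geometric mean of $\min(s,1/s)$ and the last entry. Then \eqref{block} is $\ll k^{-5/4}H^{-1/2}(Z^{-1/8}+(E/H)^{1/16})$, which we use when $E\le H$. When $E>H$, the case $\kappa=1/2$ of \eqref{integrated} shows that \eqref{block} is $\ll k^{-5/4}H^{-1/2}(H/E)^{1/4}$. Summing over dyadic $Z$ and over $k$ gives $O(H^{-1/2})$. \qed

\section{The size of the error: a proof of Theorem \ref{thm:sharp}}

For the rest of the paper fix a smooth, even $\varrho\ge0$, supported in the unit ball, with $\hat\varrho\ge0$ and $\hat\varrho(0)=1$.

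\medskip
\emph{Step 1: a single scale.} Let $J$ be a large constant and let $H$ be large in terms of $J$. Implied constants in this step do not depend on $J$. Put $D=H^{1/2}/J$ and $T=JH^{1/2}$. By Lemma \ref{lem:g} there is a constant $C$ such that the set $\mathcal D=\{\fd:D^n<N\fd\le CD^n\}$ has $\sum_{\fd\in\mathcal D}g(\fd)\ge1$. Choose a shortest nonzero vector $\xi_\fd\in\fd^*$ for each $\fd\in\mathcal D$, and let $\mathcal Y$ be the set of all points $\pm H\xi_\fd$.

The set $\mathcal Y$ has $O(D^n)$ elements, each of length $\asymp T$. Two of them differ by an element of some $H(\fd\fd')^*$, so they are $\gg H/D^2\ge1$ apart. Define
$$
u_H(x):=T^{-n}\varrho(x)\sum_{y\in\mathcal Y}e(x\cdot y),\qquad\text{so that}\qquad\hat u_H(\xi)=T^{-n}\sum_{y\in\mathcal Y}\hat\varrho(\xi-y).
$$
Then $u_H$ is real and $0\le\hat u_H\ll T^{-n}$. Outside an annulus $\mathcal A_H$ on which $|\xi|\asymp T$, we have $\hat u_H(\xi)\ll_A(T+|\xi|)^{-A}$. Hence $\|u_H\|_\sigma\ll_\sigma T^\sigma$ for all $\sigma>0$. Also $\int\hat u_H\ll(D/T)^n=J^{-2n}$.

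Apply \eqref{exact} to $u_H$, splitting the integral at $Q_1=(JT)^n$. All $\Psi(\fd)$ are nonnegative, and $\Psi(\fd)\ge H^nT^{-n}/N\fd\gg1$ for $\fd\in\mathcal D$. Therefore
$$\int_0^{Q_1}B(Q)\frac{dQ}Q=\sum_\fd g(\fd)W(N\fd/Q_1)\Psi(\fd)\gg1 .$$
On $\mathcal A_H$ we have $Q_1F(\xi)/H^n\ll J^{3n}$. As $L(y)\ll\log(2+y)$,
$$\int_0^{Q_1}I(Q)\frac{dQ}Q=\int\hat u_H(\xi)L\Big(\frac{Q_1F(\xi)}{H^n}\Big)d\xi\ll J^{-2n}\log J+o(1).$$
By \eqref{Delta} and Lemma \ref{lem:key} with exponent $1/4$, the range $Q>Q_1$ contributes $O(T^{1/4}Q_1^{-1/(4n)})=O(J^{-1/4})$. Finally $\Psi(\OK)\ll(T/H)^{1/4}=o(1)$. Fixing $J$ large enough, we obtain $c>0$ such that $\Err_{u_H}(H)\ge c$ for all large $H$.

\medskip
\emph{Step 2: combining scales.} We may assume that $\Err_u(H)=o(H^{-\kappa/2})$ for every smooth, compactly supported $u$, since otherwise there is nothing to prove. Put
$$w=\sum_jH_j^{-\kappa/2}u_{H_j},$$
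with $H_j$ increasing rapidly. If the annuli $\mathcal A_{H_j}$ are disjoint, the bounds for $\hat u_H$ show that $w$ is $\kappa$-nice.

The $j$th term contributes at least $cH_j^{-\kappa/2}$ to $\Err_w(H_j)$. By our assumption the earlier terms contribute at most $\frac c4H_j^{-\kappa/2}$ in absolute value, once $H_j$ is large enough. By Theorem \ref{thm:main} with exponent $\sigma=\min(\kappa,1)/2$, the later terms contribute $O(\sum_{i>j}H_i^{(\sigma-\kappa)/2})$. This too is at most $\frac c4H_j^{-\kappa/2}$ if the sequence grows fast enough. Thus $\Err_w(H_j)\ge\frac c2H_j^{-\kappa/2}$ for every $j$. \qed

\section{Convex regions: a proof of Theorem \ref{thm:convex}}

From now on $n\ge2$, $H\ge2$ and $\Phi:=\widehat{\one_\U}$, so that $\hat w_\U=|\Phi|^2$. Implied constants may depend on $\U$.

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item We have $\Phi(\xi)\ll(\operatorname{diam}\U)^{n-1}/|\xi|$, with a constant depending only on $n$. For fixed $\xi\ne0$ and $H\to\infty$, we have $H\Phi(H\xi)=b(\xi,H)+o(1)$.
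\item For $R>0$, we have $\int|\Phi(\xi)|^2\min(1,|\xi|^2/R^2)\,d\xi\ll1/R$.
\item If $D=N\fd^{1/n}\ll H$ and $R>0$, then
$$\frac{H^n}{N\fd}\sum_{\xi\in\fd^*,\ |\xi|\ge R}|\Phi(H\xi)|^2\ll\Big(\frac HD\Big)^{n-2}\min\Big(1,\frac1{RD}\Big).$$
\end{enumerate}
\end{lem}

\begin{proof}
For a unit vector $\theta$, let $A(t)$ be the volume of the section $\U\cap\{x\cdot\theta=t\}$. By the Brunn--Minkowski inequality, $A^{1/(n-1)}$ is concave and continuous on $[-h(-\theta),h(\theta)]$. So $A$ is unimodal and absolutely continuous there, with end values $a(-\theta)$ and $a(\theta)$. Integrate $\Phi(r\theta)=\int A(t)e(-rt)\,dt$ by parts and use the Riemann--Lebesgue lemma. This gives (1).

For (2), average over $|y|\le1/R$ the estimate
$$\int|\Phi(\xi)|^2|e(y\cdot\xi)-1|^2\,d\xi=\vol\big(\U\triangle(\U+y)\big)\ll|y|.$$

For (3), consider the periodic function $G(x)=\#(m(\fd)\cap(H\U+x))$. The lattice has a fundamental cell of diameter $O(D)$, so $G(x)=\vol(H\U)/D^n+O((H/D)^{n-1})$. The mean of $|G(x+y)-G(x)|$ over $x$ is at most $D^{-n}\vol(H\U\triangle(H\U+y))\ll|y|H^{n-1}/D^n$. Together these bound the mean square of the difference, and Parseval's identity gives
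$$(H/D)^{2n}\sum_{\xi\in\fd^*}|\Phi(H\xi)|^2|e(y\cdot\xi)-1|^2\ll(H/D)^{2n-2}\,|y|/D .$$
Now average over $|y|\le1/R$. By Lemma \ref{lem:lattice} we may assume $R\gg1/D$, and (3) follows.
\end{proof}

We next separate the high frequencies. Let $w=w_\U$ and $T=H^{1/(2n)}$, and write $w=w_1+w_2$ with $\hat w_1(\xi)=\hat w(\xi)\hat\varrho(\xi/T)$. Both pieces are supported in a fixed ball, and
\begin{equation}\label{w2}
|\hat w_2(\xi)|\ll|\Phi(\xi)|^2\min(1,|\xi|^2/T^2).
\end{equation}
Choose $C$ so that $|N\eta|\le CH^n$ whenever $m(\eta)/H$ lies in this ball, and put
$$\nu_H(\xi):=\sum_{\fd:\ \q_\xi\mid\fd,\ N\fd\le CH^n}\frac{g(\fd)}{N\fd}.$$
Lemma \ref{lem:g} gives $0\le\nu(\xi)-\nu_H(\xi)\ll H^{-n}$.

\begin{lem}\label{lem:split}
We have
$$S_w(H)=M_w(H)+H^n\sum_{\xi\in\Q^n\setminus\Z^n}\nu_H(\xi)\hat w_2(H\xi)+O\big(H^{-1/(2n)}\log H\big).$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:convex}(1), $\|w_1\|_1\ll T^{n-1}$. So Theorem \ref{thm:main} gives $\Err_{w_1}(H)\ll1/T$.

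By Lemma \ref{lem:convex}(2) and a dyadic decomposition, $\int|\hat w_2|\ll1/T$ and $\int|\hat w_2(\xi)|\log(1+|\xi|)\,d\xi\ll T^{-1}\log H$. The inequality $\log x\le2\sqrt x$ gives
$$|\log F(\xi)|\ll\log H+\log(1+|\xi|)+H^{-1}(1+|\xi|)^{-n}F(\xi)^{-1/2}.$$
With \eqref{Fint}, this shows that the integral in $M_{w_2}(H)$ converges absolutely, and that $M_{w_2}(H)\ll T^{-1}\log H$.

By Lemma \ref{lem:convex}(3) we may apply \eqref{poisson} to $w_2$. Since $\hat w_2(0)=0$ and $w_2(0)\ll1/T$, we obtain
$$S_{w_2}(H)=\sum_{N\fd\le CH^n}g(\fd)\Psi(\fd)-\Psi(\OK)+O(T^{-1}\log H),$$
with $\Psi$ formed from $w_2$. Collect the terms with the same $\xi$. Those with $\xi\notin\Z^n$ give the stated sum. Those with $\xi\in\Z^n$ have weight $\nu_H(0)-1\ll H^{-n}$, so by Lemma \ref{lem:convex}(3) they contribute $O(H^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
\emph{Step 1: sums along rays.} Let $k\in\Z^n$ be primitive. If $\xi=uk/q$ with $u,q$ coprime positive integers, then $\q_\xi=(q)/(q,k\fD)$ and $\q_\xi\cap\Z=q\Z$. So $\nu(\xi)=\nu(k/q)$ is multiplicative in $q$, and vanishes unless $q$ is squarefree. For a prime $p$ we have $\nu(k/p)\le(p-1)^{-2}$. If $p$ does not divide $F(k)=N(k\fD)$, then $\nu(k/p)\le(p-1)^{-2n}$. Hence
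\begin{equation}\label{ray}
\sum_{\xi\in\Q_{>0}k}\frac{\nu(\xi)}{|\xi|^2}\le\frac{\zeta(2)}{|k|^2}\prod_p\big(1+p^2\nu(k/p)\big)\ll\frac1{|k|^2}\prod_{p\mid F(k)}5\ll_\epsilon|k|^{-2+\epsilon}.
\end{equation}
The sum of $a(k)$ over primitive $k$ is at most the surface area of $\U$. So \eqref{ray} shows that $P_\U(H)$ converges uniformly.

Put $t_H(\xi)=\nu_H(\xi)H^2\hat w_2(H\xi)$. For fixed $\xi$, Lemma \ref{lem:convex}(1) gives $t_H(\xi)=\nu(\xi)|b(\xi,H)|^2+o(1)$. By Lemma \ref{lem:split}, it remains to show that $\sum|t_H(\xi)|$ becomes arbitrarily small, uniformly in $H$, when a suitable finite set of $\xi$ is removed.

\medskip
\emph{Step 2: the case $n\ge3$.} Expand $\nu_H$ as a sum over $\fd$ and use Lemma \ref{lem:convex}(3). The ideals with $N\fd>Z$ contribute
$$\ll\sum_{N\fd>Z}g(\fd)N\fd^{-(n-2)/n}\ll Z^{-(n-2)/n}.$$
For the other ideals, the frequencies with $|\xi|\ge R$ contribute $O(1/R)$. Only finitely many $\xi$ are left, and we may take $Z$ and $R$ as large as we please.

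\medskip
\emph{Step 3: the case $n=2$.} For a unit vector $\theta$ and $0<\beta\le1$, let $\ell_\beta(\theta)$ be the length of the part of $\partial\U$ where the outer normal $\mathbf n$ is within angle $\beta$ of $\pm\theta$. We claim that
\begin{equation}\label{vdc}
r|\Phi(r\theta)|\ll\ell_\beta(\theta)+1/(r\beta).
\end{equation}
Indeed, $-2\pi ir\Phi(r\theta)=\int_{\partial\U}(\theta\cdot\mathbf n)e(-r\theta\cdot x)\,ds$ by the divergence theorem. The rest of the boundary consists of at most two arcs. Each is the graph of a convex or concave function $y(t)$ of $t=\theta\cdot x$, and on it $(\theta\cdot\mathbf n)\,ds=\pm y'(t)\,dt$, with $y'$ monotone and $O(1/\beta)$. The second mean value theorem now gives \eqref{vdc}.

Consider the rays with $Z\le|k|<2Z$. Suppose that $\xi=uk/q$ has $\nu_H(\xi)\ne0$. Then $q\le N\q_\xi\ll H^2$, so $r:=H|\xi|\gg Z/H$. As $T=H^{1/4}$, it follows that $\max(r,T)\gg Z^{1/5}$. By \eqref{w2} and \eqref{vdc},
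$$|t_H(\xi)|\ll\frac{\nu(\xi)}{|\xi|^2}\big(\ell_\beta(k/|k|)+\beta^{-2}Z^{-2/5}\big).$$
The directions $k/|k|$ are $\gg Z^{-2}$ apart, so $\sum_k\ell_\beta(k/|k|)\ll1+\beta Z^2$. Take $\beta=Z^{-1/10}$. By \eqref{ray}, these rays contribute $O(Z^{-1/10+\epsilon})$ uniformly in $H$, which is summable over dyadic $Z$. On each of the finitely many rays with $|k|$ bounded we have $|t_H(\xi)|\ll\nu(\xi)/|\xi|^2$, and this is summable by \eqref{ray}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Part (1) and the upper bound in (2) follow because $P_\U$ is bounded. If there is no rational facet then $P_\U=0$. Suppose instead that $a(k)>0$ for a primitive $k$, and let $p\nmid d_K$. Then $\q_{k/p}$ divides the squarefree ideal $(p)$, so $\nu(k/p)\ge p^{-2n}$. Since $h(k)+h(-k)>0$, the function $H\mapsto|b(k/p,H)|^2$ has positive mean. Thus $\limsup P_\U(H)>0$, which proves (2).

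For (3), choose a prime $p\ll\log H$ dividing neither $d_K$ nor $\lfloor2H+\frac12\rfloor$, and let $\xi=(1/p,0,\dots,0)$. The distance from $2H/p$ to $\Z$ is at least $1/(2p)$, so
$$|\Phi(H\xi)|=2^{n-1}\frac{|\sin(2\pi H/p)|}{\pi H/p}\gg\frac1H .$$
Every term of the sum in Lemma \ref{lem:split} is nonnegative, and this one contributes $\gg H^{n-2}p^{-2n}$.
\end{proof}

\section{Generic rotations: a proof of Theorem \ref{thm:rotation}}

Sobolev's inequality and Lemma \ref{lem:convex}(2) bound the integral below by $O(R^{-n})$. Any power saving suffices for our purpose.

\begin{lem}\label{lem:maximal}
With $c=1/(4n+4)$ we have, for all $R>0$,
$$\int_{S^{n-1}}\sup_{R\le r\le2R}|\Phi(r\theta)|^2\,d\theta\ll R^{-n-c}.$$
\end{lem}

\begin{proof}
We may assume that $R$ is large and that $0$ is interior to $\U$. Put $\beta=R^{-c}$ and $\rho=1/(\beta^2R)$. Let $\mathcal N$ be the $\rho$-neighborhood of $\partial\U$.

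\medskip
\emph{Step 1: comparison with half-spaces.} Let $p(x)=\inf\{t>0:x\in t\U\}$. For almost every $x$ the gradient $\gamma_x=\nabla p(x)$ exists. Then $|\gamma_x|\asymp1$, and $\Pi_x=\{z:\gamma_x\cdot z\le1\}$ is a half-space supporting $\U$ at $x/p(x)$. Let $V(x)$ be the volume of the part of $\Pi_x\setminus\U$ within distance $\rho$ of $x$. We claim that
\begin{equation}\label{flat}
\int_{\mathcal N}V(x)\,dx\ll\rho^{n+2}.
\end{equation}
Let $\bar p(x)$ be the mean of $p$ on the ball of radius $2\rho$ about $x$. The function $z\mapsto p(z)-\gamma_x\cdot z$ is convex and nonnegative, and its mean on that ball is $\bar p(x)-p(x)$. Hence it is at most $2^n(\bar p(x)-p(x))$ for $|z-x|\le\rho$. The points counted by $V(x)$ satisfy $\gamma_x\cdot z\le1<p(z)$, so they lie in a slab of width $O(\bar p(x)-p(x))$. Thus $V(x)\ll\rho^{n-1}(\bar p(x)-p(x))$.

By Green's formula, $\bar p-p$ is the convolution of the positive measure $\nabla^2p$ (the Laplacian) with a nonnegative kernel of mass $O(\rho^2)$, supported in the ball of radius $2\rho$. By homogeneity, this measure gives $\{p\le t\}$ a mass proportional to $t^{n-1}$. So it gives mass $O(\rho)$ to the $3\rho$-neighborhood of $\partial\U$. Therefore $\int_{\mathcal N}(\bar p-p)\ll\rho^3$, which proves \eqref{flat}.

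\medskip
\emph{Step 2: functions supported in a slab.} Let $\Omega$ be the cap $|\theta-\theta_0|\le\beta$. Suppose that $f\in L^2$ is supported in a fixed ball and in a slab $x\cdot\theta_0=t+O(\ell)$, where $\beta\le\ell\le1$. Then
\begin{equation}\label{slab}
\int_\Omega\sup_{R\le r\le2R}|\hat f(r\theta)|^2\,d\theta\ll\ell R^{1-n}\int|f|^2 .
\end{equation}
To see this, apply $\sup|G|^2\ll\ell\int|G|^2+\ell^{-1}\int|G'|^2$ on $[R,2R]$ to $G(r)=e(rt)\hat f(r\theta)$. Differentiation multiplies $f$ by a constant times $(x\cdot\theta_0-t)+x\cdot(\theta-\theta_0)$. Integrate over $\Omega$, and apply Plancherel's theorem in polar coordinates to $f$, to $(x\cdot\theta_0-t)f$ and to each $x_if$.

\medskip
\emph{Step 3: decomposition into caps.} Choose a smooth multiplier $0\le\hat k\le1$ that equals $1$ on $\{r\theta:R\le r\le2R,\ \theta\in\Omega\}$, is supported where $R/2\le r\le3R$ and $|\theta-\theta_0|\le2\beta$, and has $j$th derivatives $O_j((\beta R)^{-j})$. Then $k(y)\ll_AR^n(1+\beta R|y|)^{-A}$. So $\int|k|\ll\beta^{-n}$, and $\int_{|y|>\rho}|k|\ll_AR^{-A}$ for every $A$.

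Split $f=k*\one_\U$ as $f_++f_-+f_0+f_\infty$. Here $f_\pm$ is the restriction of $f$ to those $x\in\mathcal N$ for which $\gamma_x/|\gamma_x|$ is within $2\beta$ of $\pm\theta_0$. The piece $f_0$ is the restriction to the rest of $\mathcal N$, and $f_\infty$ is the restriction to the complement of $\mathcal N$.

Since $\int k=0$, we have $\int|f_\infty|\le2\vol(\U)\int_{|y|>\rho}|k|$, which is negligible. On the support of $f_\pm$ we have $\pm x\cdot\theta_0=h(\pm\theta_0)+O(\beta)$, so \eqref{slab} applies with $\ell=\beta$.

At the remaining points of $\mathcal N$ the line $\R\gamma_x$ misses the support of $\hat k$. So $k$ has integral zero over every hyperplane orthogonal to $\gamma_x$, and $k*\one_{\Pi_x}=0$. Hence $f_0(x)\ll R^nV(x)+R^{-A}$. Since also $f\ll\beta^{-n}$, \eqref{flat} gives
$$\int|f_0|^2\ll\beta^{-n}R^n\rho^{n+2}=\beta^{-3n-4}R^{-2}.$$
Applying \eqref{slab} to $f_0$ with $\ell=1$, we conclude that
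$$\int_\Omega\sup_{R\le r\le2R}|\Phi(r\theta)|^2\,d\theta\ll\beta R^{1-n}\int|\hat k\Phi|^2+\beta^{-3n-4}R^{-n-1}.$$
Cover the sphere by $O(\beta^{1-n})$ caps whose doubles have bounded overlap. By Lemma \ref{lem:convex}(2), the total is $\ll R^{-n}(\beta+\beta^{-4n-3}/R)\ll R^{-n-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rotation}]
Let $H_0$ be a power of $2$ and let $T_0=H_0^{1/(2n)}$. Let $\Sigma(\tau)$ be the supremum, over $H_0\le H\le2H_0$, of the absolute value of the middle term in Lemma \ref{lem:split} for the body $\tau\U$. The constant $C$ there can be taken independent of $\tau$. By \eqref{w2} and Lemma \ref{lem:maximal},
$$
\int_{SO(n)}\Sigma(\tau)\,d\tau\ll\sum_{N\fd\ll H_0^n}g(\fd)\frac{H_0^n}{N\fd}\sum_{0\ne\xi\in\fd^*}\frac{\min(1,|H_0\xi|^2/T_0^2)}{|H_0\xi|^{n+c}}\ll T_0^{-c}\log H_0 ,
$$
where the last step uses Lemmas \ref{lem:g} and \ref{lem:lattice}. Now $T_0^{-c}=H_0^{-1/(8n(n+1))}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\tau$ has $\Sigma(\tau)\le H_0^{-1/(9n(n+1))}$ for all large $H_0$. The theorem follows from Lemma \ref{lem:split}.
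\end{proof}

\section{Primes in short intervals: a proof of Theorem \ref{thm:variance}}

We use Mitsui's prime number theorem \cite{Mi}, in the form for convex sets given by Kai \cite[\S1.2 and \S3.1]{Kai}. It implies that for a fixed convex body $\U$, a fixed ideal $\q$ and a fixed invertible class $\alpha_0$ modulo $\q$,
$$
\sum_{\substack{m(\omega)\in X\U\\ \omega\equiv\alpha_0\bmod\q}}\one_{\mathcal P}(\omega)\log|N\omega|\sim\frac{\vol(X\U)}{\RK\,\phi(\q)} .
$$
Only $O(X^n/\log^2X)$ of the $\alpha$ with $m(\alpha)\in X\U$ have a conjugate smaller than $X/\log^2X$ in absolute value. For all the others, $\log|N\alpha|\sim\log X^n$.

Fix $\xi\in\Q^n\setminus\Z^n$. The character $\alpha\mapsto e(-m(\alpha)\cdot\xi)$ is primitive modulo $\q_\xi$, so its sum over the invertible classes is $\mu(\q_\xi)$. It is nontrivial, so its sum over $m(\alpha)\in X\U$ is $O_\xi(X^{n-1})$. Therefore
\begin{equation}\label{major}
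\frac1{\vol(X\U)}\sum_{m(\alpha)\in X\U}c(\alpha)e(-m(\alpha)\cdot\xi)=\frac{\mu(\q_\xi)/\phi(\q_\xi)+o(1)}{\RK\log X^n}.
\end{equation}

Next we have
$$\int_{X\U}\widetilde\pi_K(x;H)e(-x\cdot\xi)\,dx=\sum_\alpha c(\alpha)\int_{X\U\cap(m(\alpha)+H\U)}e(-x\cdot\xi)\,dx .$$
The inner integral equals $e(-m(\alpha)\cdot\xi)H^n\Phi(H\xi)$ if $\|m(\alpha)\|\le X-H$, and vanishes if $\|m(\alpha)\|>X+H$. For the remaining $O(HX^{n-1})$ values of $\alpha$ it is taken over a convex set of diameter $O(H)$, so it is $O_\xi(H^{n-1})$ by Lemma \ref{lem:convex}(1). Since $c(\alpha)\ll1$ and $H/X=o(1/\log X)$, that lemma and \eqref{major} give
$$
\frac1{\vol(X\U)}\int_{X\U}\widetilde\pi_K(x;H)e(-x\cdot\xi)\,dx=\frac{H^{n-1}}{\RK\log X^n}\Big(\frac{\mu(\q_\xi)}{\phi(\q_\xi)}\,b(\xi,H)+o(1)\Big).
$$

Let $\mathcal F\subset\Q^n\setminus\Z^n$ be finite. With respect to normalized measure on $X\U$, the Gram matrix of the functions $e(x\cdot\xi)$, $\xi\in\mathcal F$, tends to the identity. Bessel's inequality thus gives
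$$V_K(X;H)\ge\frac{H^{2n-2}}{(\RK\log X^n)^2}\Big(\sum_{\xi\in\mathcal F}\nu(\xi)|b(\xi,H)|^2-o(1)\Big).$$
The first assertion follows from the uniform convergence of $P_\U$. If $\U$ has a rational facet, then $\limsup P_\U(H)>0$ by the proof of Corollary \ref{cor:convex}. Hence $V_K/E_K\gg H^{n-2}/\log X$ along a sequence $X\to\infty$, and this is unbounded because $n\ge3$. \qed

\end{document}
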